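# A short proof that the gap–level Denert statistics are $r$-Euler–Mahonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that the pair $(g\mathrm{exc}_\ell,\,g\mathrm{den}_h)$ is $(g+\ell-1)$-Euler–Mahonian whenever $1\le h\le g+\ell$. We give a short, self-contained proof that needs no insertion bijection. Both $g\mathrm{den}_h$ and Rawlings's $r$-major index are instances of one statistic, which compares a word with a list of thresholds. An adjacent swap, going back to Han, shows that its distribution does not depend on the order of the thresholds. The theorem then follows by comparing two lists. The same argument proves the multiset extension of Huang, Wen and Yan, and determines exactly which $h$ are allowed.

## 1. Introduction

For a word $w$, let $\mathrm{inv}(w)$ be the number of pairs $i<j$ with $w_i>w_j$. For a set $E$ of positions, let $w_E$ and $w_{\bar E}$ be the subwords in the positions inside and outside $E$.

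Let $\sigma\in\mathfrak S_n$, and let $r,g,\ell,h$ be positive integers. An *$r$-descent* of $\sigma$ is a position $i<n$ with $\sigma_i\ge\sigma_{i+1}+r$. Following Rawlings [13], let $r\mathrm{des}(\sigma)$ be the number of $r$-descents, and put

$$r\mathrm{maj}(\sigma)=\sum_{i\text{ an $r$-descent}} i\;+\;\#\{i<j:\ \sigma_j<\sigma_i<\sigma_j+r\}.$$

A pair of statistics is *$r$-Euler–Mahonian* if it is equidistributed with $(r\mathrm{des},r\mathrm{maj})$ on every $\mathfrak S_n$. With $E=\{i:\sigma_i\ge i+g,\ \sigma_i\ge h\}$, define

$$g\mathrm{exc}_\ell(\sigma)=\#\{i\ge \ell:\ \sigma_i\ge i+g\},$$

$$g\mathrm{den}_h(\sigma)=\sum_{i\in E}(i+g-1)+\mathrm{inv}(\sigma_E)+\mathrm{inv}(\sigma_{\bar E}).$$

**Theorem 1** (Liu [12, Theorem 1.4]). *Let $g,\ell\ge1$, $1\le h\le g+\ell$ and $r=g+\ell-1$. For every $n\ge 1$,*

$$\sum_{\sigma\in\mathfrak S_n}t^{g\mathrm{exc}_\ell(\sigma)}q^{g\mathrm{den}_h(\sigma)}=\sum_{\sigma\in\mathfrak S_n}t^{r\mathrm{des}(\sigma)}q^{r\mathrm{maj}(\sigma)}.$$

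The case $g=h=1$ says that $(\mathrm{exc}_r,\mathrm{den})$ is $r$-Euler–Mahonian [12, Theorem 1.3].

### Previous results

The case $g=\ell=h=1$ is Denert's conjecture [1]. It was proved by Foata and Zeilberger [4], and bijectively by Han [6]. Liu [11] proved the case $\ell=h=1$. Huang, Lin and Yan [8] proved the case $g=1$, $h=\ell$. Huang and Yan [10] proved the cases $h=\ell$ and $h=g+\ell$.

I know of two proofs of the full theorem.

* Liu [12] constructs an insertion bijection $\mathfrak S_{n-1}\times\{0,\dots,n-1\}\to\mathfrak S_n$. It has three cases, one of which moves two chains of letters. It is inverted by a further case analysis of "critical" letters. The proof also quotes Rawlings's recursion and, from [11], a counting lemma and the fact that $g\mathrm{den}_h$ is Mahonian.
* Huang, Wen and Yan [9] extend the theorem to multisets. They construct two insertion bijections, one for each pair of statistics.

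### What is new

The contribution of this paper is the proof in Section 2. It quotes no outside result, and the only map it constructs either swaps two adjacent letters or does nothing.

The tools come from Han's treatment of the classical pair $(\mathrm{exc},\mathrm{den})$ on words [7]; see also Foata and Han [3]. The statistic $D$ below is Han's cyclic-interval statistic written with indicators. The swap in Lemma 2 is his commutation rule, and Lemma 3 adapts his straightening argument. In rook theory, Lemma 2 corresponds to Dworkin's invariance under column permutations [2], and Haglund [5] related Dworkin's statistic to $\mathrm{den}$. Li and Zheng [14] recently identified descent distributions like those of Lemma 3, on permutations, with $q$-hit polynomials.

Two steps are, to my knowledge, new. The first recognizes $g\mathrm{den}_h$ as $D$ for the thresholds $\max(j+g,h)$. The second replaces the first $\ell-1$ thresholds by $\infty$. Together they explain the hypothesis $h\le g+\ell$: it says that $h$ affects only the thresholds that get replaced.

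Section 3, which is not needed for Theorem 1, gives two by-products. One is a short proof of the theorem of [9]. The other is the exact range of $h$, namely $h\le g+\max(\ell,2)$.

## 2. The proof

### 2.1. Words and thresholds

Write $[P]=1$ if $P$ is true and $[P]=0$ otherwise. Let $w=w_1\cdots w_n$ be a word of integers, and let $b=(b_1,\dots,b_n)$ be a list of *thresholds* in $\mathbb Z\cup\{\infty\}$. Call a position $j$ a *hit* if $w_j\ge b_j$. Let $e(w,b)$ be the number of hits, and put

$$D(w,b)=\sum_{i<j}\Big([w_i>w_j]-[w_i\ge b_j]+[w_j\ge b_j]\Big).\tag{1}$$

The summand vanishes when $i=j$. Summing over $i\le j$ instead therefore gives

$$D(w,b)=\mathrm{inv}(w)+\sum_{j\text{ a hit}}j\;-\;\#\{(i,j):\ i\le j,\ w_i\ge b_j\}.\tag{2}$$

For a multiset $M$ of $n$ integers, let

$$F_M(b)=\sum_w t^{e(w,b)}q^{D(w,b)},$$

where $w$ runs over the distinct arrangements of $M$. Only sets are needed for Theorem 1. We use two simple facts.

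**(A)** A threshold that exceeds every letter can be replaced by $\infty$ without changing $e$ or $D$.

**(B)** Let $w$ be an arrangement of $M$, and let $w',b'$ consist of the first $m$ entries of $w,b$. Then $e(w,b)-e(w',b')$ and $D(w,b)-D(w',b')$ depend only on $M$ and on the pairs $(w_j,b_j)$ with $j>m$.

Fact (B) holds because the terms of (1) with a given $j$ involve no threshold except $b_j$, and their sum does not depend on the order of $w_1,\dots,w_{j-1}$.

### 2.2. The order of the thresholds does not matter

**Lemma 2.** *$F_M(b)$ is unchanged when the entries of $b$ are permuted. At $t=1$ it does not depend on $b$ at all.*

*Proof.* Let $b^*$ be obtained from $b$ by swapping $\alpha=b_k$ and $\beta=b_{k+1}$. We may assume $\alpha\le\beta$. Let $I=\{x:\alpha\le x<\beta\}$. Given $w$, put $u=w_k$ and $v=w_{k+1}$, and define $w^*$ by this rule:

> Swap $u$ and $v$ if exactly one of them lies in $I$. Otherwise do nothing.

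The map $w\mapsto w^*$ is an involution. We show that $(w,b)$ and $(w^*,b^*)$ have the same $e$ and $D$.

The number of hits among $k,k+1$ and the $(k,k+1)$ term of (1) are, respectively,

$$\eta=[u\ge\alpha]+[v\ge\beta],\qquad \delta=[u>v]-[u\ge\beta]+[v\ge\beta].$$

For each $j\ne k,k+1$, the sum of the terms $(i,j)$ of (1) is unchanged. For each $i<k$, the terms $(i,k)$ and $(i,k+1)$ add up to

$$[w_i>u]+[w_i>v]-[w_i\ge\alpha]-[w_i\ge\beta]+\eta.$$

So it suffices to check that $\eta$ and $\delta$ are preserved.

*If the letters are not swapped*, then $[u\in I]=[v\in I]$, that is,

$$[u\ge\alpha]-[u\ge\beta]=[v\ge\alpha]-[v\ge\beta].$$

This says exactly that interchanging $\alpha$ and $\beta$ changes neither $\eta$ nor $\delta$.

*If the letters are swapped*, then each keeps its threshold, so $\eta$ is preserved. The new value of $\delta$ is $\delta^*=[v>u]-[v\ge\alpha]+[u\ge\alpha]$. Put $z(x)=[x\ge\alpha]+[x\ge\beta]$, which is $0$, $1$ or $2$ according as $x$ lies below, in or above $I$. Exactly one of $u,v$ lies in $I$, so $z(u)-z(v)=\operatorname{sgn}(u-v)$. Hence

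$$\delta-\delta^*=\operatorname{sgn}(u-v)-\big(z(u)-z(v)\big)=0.$$

This proves the first claim. For the second, note that $b_1$ does not occur in (1). At $t=1$, therefore, $F_M(b)$ is independent of $b_1$, and by symmetry it is independent of every $b_j$. ∎

For descents, the threshold at each position is determined by the next letter. The following lemma trades such thresholds for fixed ones.

**Lemma 3.** *Let $f:\mathbb Z\to\mathbb Z\cup\{\infty\}$ satisfy $f(x)>x$ for all $x$. Let $M=\{x_1\le\dots\le x_n\}$, and let $a$ be any threshold. For an arrangement $w$ of $M$, put $b(w)=(f(w_2),\dots,f(w_n),a)$. Then*

$$\sum_w t^{e(w,b(w))}q^{D(w,b(w))}=F_M\big(f(x_1),\dots,f(x_{n-1}),a\big).$$

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Restrict both sides to the words that end in a given letter $u$. Let $N=\{y_1\le\dots\le y_{n-1}\}$ be $M$ with one copy of $u$ removed. By (B), the last pair $(u,a)$ contributes the same factor to both sides. The remaining factors are

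$$F_N\big(f(y_1),\dots,f(y_{n-2}),f(u)\big)\qquad\text{and}\qquad F_N\big(f(x_1),\dots,f(x_{n-1})\big),$$

the first by the induction hypothesis with $f(u)$ in place of $a$.

If $u<x_n$, then $y_{n-1}=x_n$. The two lists are then rearrangements of each other, and Lemma 2 applies. If $u=x_n$, the lists agree except in their last entries, $f(x_n)$ and $f(x_{n-1})$. Both exceed every letter of $N$, and (A) applies. ∎

### 2.3. Both statistics are instances of $D$

**Lemma 4.** *Let $\sigma\in\mathfrak S_n$.*

*(a) If $b=(\sigma_2+r,\dots,\sigma_n+r,\infty)$, then $e(\sigma,b)=r\mathrm{des}(\sigma)$ and $D(\sigma,b)=r\mathrm{maj}(\sigma)$.*

*(b) If $b_j=\max(j+g,h)$ for all $j$, then $D(\sigma,b)=g\mathrm{den}_h(\sigma)$.*

*Proof.* (a) The hits are the $r$-descents. With $k=j+1$, the last term of (2) counts the pairs $i<k$ with $\sigma_i\ge\sigma_k+r$. These are exactly the inversions that $r\mathrm{maj}$ does not count.

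(b) The set of hits is $E$. If $i\notin E$, then $\sigma_i<b_i\le b_j$ for all $j\ge i$. So $i$ contributes nothing to the last term of (2), and

$$\text{the letter at a non-hit is smaller than the letter at every later hit.}\tag{3}$$

If $i\in E$, then $\sigma_i\ge h$, so $\sigma_i\ge b_j$ if and only if $j\le\sigma_i-g$. Thus $i$ contributes $\sigma_i-g-i+1$ pairs, and (2) becomes

$$D(\sigma,b)=\sum_{i\in E}(i+g-1)+\mathrm{inv}(\sigma)-\sum_{i\in E}(\sigma_i-i).$$

In any permutation,

$$\sigma_i-i=\#\{j>i:\sigma_j<\sigma_i\}-\#\{j<i:\sigma_j>\sigma_i\}.$$

Sum this over $i\in E$. Inversions between two hits cancel. By (3), an inversion between a hit and a non-hit has the hit on the left, so it is counted once, with a plus sign. Therefore

$$\mathrm{inv}(\sigma)-\sum_{i\in E}(\sigma_i-i)=\mathrm{inv}(\sigma_E)+\mathrm{inv}(\sigma_{\bar E}).\qquad∎$$

### 2.4. Proof of Theorem 1

Let $M=\{1,\dots,n\}$, $b_j=\max(j+g,h)$ and $m=\min(\ell-1,n)$. Let $c$ be the list $b$ with its first $m$ entries replaced by $\infty$. Since $h\le g+\ell$, we have $c_j=j+g$ for $j\ge\ell$. Hence $g\mathrm{exc}_\ell(\sigma)=e(\sigma,c)$. By Lemma 4(b), $g\mathrm{den}_h(\sigma)=D(\sigma,b)$.

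Fix $\sigma_{m+1},\dots,\sigma_n$, and let the first $m$ letters run through all their arrangements. Then $e(\sigma,c)$ is constant. By (B) and the second claim of Lemma 2, $D(\sigma,b)$ and $D(\sigma,c)$ have the same distribution on these arrangements. Summing over the choices of $\sigma_{m+1},\dots,\sigma_n$ gives

$$\sum_{\sigma}t^{g\mathrm{exc}_\ell(\sigma)}q^{g\mathrm{den}_h(\sigma)}=F_M(c)=F_M(\underbrace{\infty,\dots,\infty}_{m},\ \ell+g,\dots,n+g).\tag{4}$$

On the other hand, Lemma 4(a) and Lemma 3 with $f(x)=x+r$ give

$$\sum_{\sigma}t^{r\mathrm{des}(\sigma)}q^{r\mathrm{maj}(\sigma)}=F_M(1+r,\dots,n-1+r,\ \infty).\tag{5}$$

Recall that $\ell+g=r+1$. So in each of the two lists, the entries not exceeding $n$ are $r+1,\dots,n$, once each (there are none if $n\le r$). By (A) and Lemma 2, the right sides of (4) and (5) are equal. ∎

**Example.** Take $n=7$, $g=2$, $\ell=3$ and $h=5$, so that $r=4$. Then $b=(5,5,5,6,7,8,9)$. The lists in (4) and (5) are $(\infty,\infty,5,6,7,8,9)$ and $(5,6,7,8,9,10,\infty)$. Each consists of $5,6,7$ and four thresholds that no letter reaches.

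## 3. Two by-products

### 3.1. Multisets

Let $M=\{x_1\le\dots\le x_n\}$ be a multiset of positive integers, and let $w$ be an arrangement of $M$. Put $f(x)=x+g$ for $x\ge\ell$, and $f(x)=\infty$ for $x<\ell$. Let

$$E=\{i:w_i\ge\max(x_i+g,h)\},\qquad B_i=\#\{j:w_i-g<x_j<w_i\}.$$

Let $\mathrm{imv}$ count the weak inversions of a word, that is, the pairs $i<j$ with $w_i\ge w_j$. The statistics of [9] are

$$\begin{aligned}
g\mathrm{exc}_\ell(w)&=\#\{i:w_i\ge f(x_i)\},\\
g\mathrm{den}_h(w)&=\sum_{i\in E}(i+B_i)+\mathrm{imv}(w_E)+\mathrm{inv}(w_{\bar E}),\\
g\mathrm{des}_\ell(w)&=\#\{i<n:w_i\ge f(w_{i+1})\},\\
g\mathrm{maj}_\ell(w)&=\sum_{i<n:\ w_i\ge f(w_{i+1})}i\;+\;\#\{i<j:w_j<w_i<f(w_j)\}.
\end{aligned}$$

**Theorem 5** (Huang, Wen and Yan [9]). *If $1\le h\le g+\ell$, then $(g\mathrm{exc}_\ell,g\mathrm{den}_h)$ and $(g\mathrm{des}_\ell,g\mathrm{maj}_\ell)$ are equidistributed on the arrangements of $M$.*

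*Proof.* We show that both generating functions equal $F_M(c)$, where $c=(f(x_1),\dots,f(x_n))$.

As in Lemma 4(a), formula (2) shows that $(g\mathrm{des}_\ell,g\mathrm{maj}_\ell)=(e,D)$ for the thresholds $(f(w_2),\dots,f(w_n),\infty)$. By Lemma 3 and (A), its generating function is $F_M(c)$.

Now let $b_j=\max(x_j+g,h)$, so that the set of hits is $E$. Since $b$ is weakly increasing, (3) holds, and non-hits contribute nothing to the last term of (2). A hit $i$ contributes

$$\begin{aligned}
\#\{j\ge i:x_j\le w_i-g\}&=\#\{j:x_j<w_i\}-(i-1)-B_i\\
&=\#\{j>i:w_j<w_i\}-\#\{j<i:w_j\ge w_i\}-B_i.
\end{aligned}$$

Sum the last line over $i\in E$. By (3), the first count sums to $\mathrm{inv}(w)-\mathrm{inv}(w_{\bar E})$ and the second to $\mathrm{imv}(w_E)$. So (2) gives $D(w,b)=g\mathrm{den}_h(w)$.

Let $m=\#\{j:x_j<\ell\}$. Since $h\le g+\ell$, the list $c$ is $b$ with its first $m$ entries replaced by $\infty$. Also $g\mathrm{exc}_\ell(w)=e(w,c)$. The argument for (4) now shows that $(g\mathrm{exc}_\ell,g\mathrm{den}_h)$ has generating function $F_M(c)$. ∎

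### 3.2. The exact range of $h$

Remark 1.2 of the arXiv version of [12] says, on the basis of small examples, that Theorem 1 fails for $h>g+\ell$. This is correct except when $\ell=1$ and $h=g+2$.

**Proposition 6.** *The pair $(g\mathrm{exc}_\ell,g\mathrm{den}_h)$ is $(g+\ell-1)$-Euler–Mahonian if and only if $h\le g+\max(\ell,2)$.*

*Proof.* If $h\le g+2$, then $\max(j+g,h)=j+g$ for all $j\ge2$. Since $b_1$ does not occur in (1), Lemma 4(b) gives $g\mathrm{den}_h=g\mathrm{den}_1$ on every permutation. Together with Theorem 1, this proves sufficiency.

Conversely, put $n=g+\max(\ell,2)$ and $r=g+\ell-1$, and suppose $h>n$. Then $g\mathrm{den}_h=\mathrm{inv}$ on $\mathfrak S_n$. By Theorem 1, the pair $(r\mathrm{exc}_1,r\mathrm{den}_1)$ is $r$-Euler–Mahonian. By its definition, it can take the value $(1,d)$ only if $d\ge r$, and the value $(2,d)$ only if $d\ge 2r+1$. The pair $(g\mathrm{exc}_\ell,\mathrm{inv})$ violates one of these bounds:

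* If $\ell\ge2$, put $n$ in position $\ell$ and the other letters in increasing order. This gives the value $(1,g)$, and $g<r$.
* If $\ell=1$, take $(g+1)(g+2)\,1\,2\cdots g$. This gives the value $(2,2g)=(2,2r)$. ∎
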